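\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Lw}{L_{\omega_1,\omega}}
\newcommand{\Linf}{L_{\infty,\omega}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\acl}{\operatorname{acl}^{\mathrm{eq}}}
\newcommand{\dcl}{\operatorname{dcl}^{\mathrm{eq}}}
\newcommand{\ind}{\mathrel{\perp}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}[defin]{Lemma}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{fact}[defin]{Fact}
\newtheorem{remark}[defin]{Remark}
\newtheorem{prob}[defin]{Problem}
\newtheorem{question}[defin]{Question}
\newtheorem{hypothesis}[defin]{Hypothesis}
\newtheorem*{thmA}{Theorem \ref{order}}
\newtheorem*{thmB}{Theorem \ref{atomic}}
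\newtheorem*{thmC}{Theorem \ref{dichotomy}}
\newtheorem*{thmD}{Theorem \ref{orbits}}

\title{On Stability and Undefinable Elements in Infinitary Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, in ZFC, a linear order of cardinality $\aleph_1$ in which exactly one element is not definable in $\Lw$. This solves a problem from Miller's list that was suggested by work of Fuhrken. We also give an example with a simple theory, and we show that there is no stable example. For a class of graphs given by forbidden finite induced subgraphs, the existence of an example is equivalent to the order property.

Moreover, we prove that if a stable structure has only countably many undefinable elements, then the orbit of each of its elements is definable in $\Lw$. So in a rigid stable structure the set of undefinable elements is empty or uncountable.
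\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The logic $\Lw$ extends first-order logic by countable conjunctions and disjunctions. By a theorem of Scott \cite{scott}, it defines the orbit of every element of a countable structure under the automorphism group. So an element of a countable structure can fail to be definable only because an automorphism moves it, and then its image is not definable either. In particular, undefinable elements never come alone.

First-order logic behaves differently. Structures with exactly one element that is not first-order definable go back to Fuhrken \cite{fuhrken}, and the topic was continued by Ehrenfeucht and Fuhrken \cite{ef}. Miller's list of problems asks for the infinitary analogue, and credits the suggestion to Fuhrken \cite[Problem 10.12]{miller}.

\begin{prob}\label{problem}
Is there a structure with exactly one element that is not definable in $\Lw$?
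\end{prob}

The language is to be countable.\footnote{Otherwise one can take $\aleph_1$ distinct constants and one more element.} We know of no earlier solution. An example has to be uncountable and rigid, and the obvious candidates fail because the exceptional element is singled out by being exceptional. For instance, in $(\omega_1+1,<)$ the last element is definable as the last element. If further points are put above it, then infinitely many undefinable elements tend to appear together.

We answer the problem positively, with a structure of the least possible size.

\begin{thmA}
For every cardinal $\mu$ with $1\le\mu\le\aleph_0$ there is a rigid linear order of cardinality $\aleph_1$ with exactly $\mu$ elements that are not definable in $\Lw$.
\end{thmA}

The construction is elementary. We start from a dense order and replace a dense set of its points by pairwise different countable ordinals, which serve as names. The remaining points are defined by their position among the names, except for one. Near that point the names are so large that no single formula can tell them apart.

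Linear orders are dependent (NIP). In Theorem \ref{simple} we give a second example, a graph whose theory is simple. Both examples have the order property, and this cannot be avoided, even at the level of atomic formulas.

\begin{thmB}
If every atomic formula is stable in $M$, then $M$ does not have exactly one undefinable element.
\end{thmB}

The proof uses the definability of the type of the exceptional element over the other elements. This yields a second element that can be exchanged with it by an automorphism. From Theorems \ref{order} and \ref{atomic} we obtain a dividing line.

\begin{thmC}
Let $\mathcal G$ be the class of all graphs that omit a given set of finite graphs as induced subgraphs. The following are equivalent.
\begin{enumerate}
\item Some graph in $\mathcal G$ has exactly one vertex that is not definable in $\Lw$.
\item $\mathcal G$ has the order property.
\end{enumerate}
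\end{thmC}

When the whole theory is stable, more is true.

\begin{thmD}
Assume that $M$ has a stable theory and at most countably many undefinable elements. Then the orbit of every element of $M$ under $\Aut(M)$ is definable in $\Lw$.
\end{thmD}

Theorem \ref{orbits} extends the consequence of Scott's theorem quoted above to structures of any size. It fails for dependent theories and for simple theories, by our two examples. The proof splits $M$ into mutually independent components and applies Scott's theorem to one component at a time. Decompositions by forking were used by Baldwin and Shelah \cite{bs} for monadically stable theories. Here forking need not be trivial, so we define the components from minimal dependent pairs of finite sets.

Section 2 collects the background. Section 3 contains the two examples and uses no forking. Section 4 contains the results on stable structures, and depends on Section 3 only through Theorem \ref{dichotomy}.

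\section{Preliminaries}

\subsection{Basic notions}
Our reference for infinitary logic is \cite{barwise}.

\begin{hypothesis}
All languages are countable.
\end{hypothesis}

\begin{defin}
A relation on a structure $M$ is \emph{definable} if it is defined by a formula of $\Lw$ without parameters. An element $a$ is definable if $\{a\}$ is. We write $U(M)$ for the set of elements that are not definable. $M$ is \emph{rigid} if it has no automorphism other than the identity.
\end{defin}

\begin{remark}\label{parameters}
Automorphisms fix all definable elements. A relation defined in $\Lw$ with countably many definable elements as parameters is definable. To see this, replace each atomic subformula $\varphi(\bar x,b_1,\dots,b_n)$ by $\exists\bar y\,(\bigwedge_i\theta_i(y_i)\wedge\varphi(\bar x,\bar y))$, where $\theta_i$ defines $b_i$.
\end{remark}

\subsection{Games}
In this subsection languages are relational. The \emph{$\delta$-game} between $(M,\bar a)$ and $(N,\bar b)$ is played as follows. In each round, player I names an ordinal smaller than $\delta$ and smaller than all ordinals named before, and picks an element of one of the structures. Player II picks an element of the other. The game ends when I cannot move. Player II wins if the chosen pairs, together with $\bar a\mapsto\bar b$, form a partial isomorphism. The \emph{clock} is the last ordinal named, and is $\delta$ at the start. We write $(M,\bar a)\equiv_\delta(N,\bar b)$ if II has a winning strategy.

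Any subsequence of the rounds also carries decreasing ordinals. So II may follow separate strategies for the $\delta$-game on separate parts of a structure.

A \emph{back-and-forth system} from $M$ to $N$ is a non-empty family of finite partial isomorphisms such that each member can be extended, within the family, to have any given element of $M$ in its domain, and to have any given element of $N$ in its range.

\begin{fact}[\cite{karp}, \cite{barwise}]\label{karp}
If $(M,\bar a)\equiv_\delta(N,\bar b)$, then $\bar a$ and $\bar b$ satisfy the same formulas of $\Linf$ of quantifier rank at most $\delta$. The members of a back-and-forth system preserve all formulas of $\Linf$.
\end{fact}

\begin{remark}\label{criterion}
Formulas of $\Lw$ have countable quantifier rank. Hence $a\in U(M)$ provided that for every $\delta<\omega_1$ there is $b\ne a$ with $(M,a)\equiv_\delta(M,b)$.
\end{remark}

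\begin{fact}[\cite{scott}, \cite{barwise}]\label{scott}
Let $M$ be countable and $a\in M$. There is a formula $\sigma(x)$ of $\Lw$, the \emph{Scott formula} of $(M,a)$, such that for every $N$ and $b\in N$ we have $N\models\sigma(b)$ if and only if some back-and-forth system from $M$ to $N$ has a member sending $a$ to $b$. In $M$ this formula defines the orbit of $a$ under $\Aut(M)$.
\end{fact}

The next two lemmas supply the names used in Section 3. Both are standard, and the first goes back to \cite{karp}. We prove them in the form that we need.

\begin{lem}\label{ordinals}
If $\alpha,\beta\ge\delta$, then $(\omega^\alpha,<)\equiv_\delta(\omega^\beta,<)$.
\end{lem}
\begin{proof}
For ordinals $\xi,\eta$, write $\xi\sim_\gamma\eta$ if $\xi=\eta$, or if $\xi=\omega^\gamma s+r$ and $\eta=\omega^\gamma t+r$ with $s,t\ge1$ and $r<\omega^\gamma$. This relation gets weaker as $\gamma$ decreases, and $\omega^\alpha\sim_\delta\omega^\beta$. The chosen points cut both orders into intervals. Player II makes sure that corresponding intervals have $\sim_\gamma$-related order types, where $\gamma$ is the clock.

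Suppose that I names $\gamma'<\gamma$ and picks $x$ in an interval of type $\xi$, which corresponds to an interval of type $\eta$. If $\xi=\eta$, then II copies the move. Otherwise write $\xi,\eta$ as above. If $x=\omega^\gamma s+r'$, then II answers $\omega^\gamma t+r'$.

It remains to consider $x<\omega^\gamma s$. Then the part of $\xi$ above $x$ has type $\omega^\gamma s'+r$ with $s'\ge1$. Player II answers $y=x$ if $x<\omega^{\gamma'}$. Otherwise II answers $y=\omega^{\gamma'}+r'$, where $r'$ is the remainder of $x$ modulo $\omega^{\gamma'}$. In both cases $x\sim_{\gamma'}y$. Since $y+1<\omega^\gamma$, the part of $\eta$ above $y$ has type $\eta$, and $\eta\sim_\gamma\omega^\gamma s'+r$.
\end{proof}

Let $T(\alpha)$ be the graph of all finite strictly decreasing sequences of ordinals below $\alpha$, in which each sequence is adjacent to its one-step extensions, called its \emph{children}. The \emph{root} is the empty sequence. The root has \emph{rank} $\alpha$, and the rank of any other node is its last entry. So a node of rank $\beta$ has exactly one child of each rank below $\beta$.

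\begin{lem}\label{trees}
If $\alpha,\beta\ge\omega\cdot\delta$, then $(T(\alpha),\emptyset)\equiv_\delta(T(\beta),\emptyset)$.
\end{lem}
\begin{proof}
Player II maintains a root-preserving isomorphism $f$ between finite subtrees that contain the chosen nodes and are closed under initial segments. When the clock is $\gamma$, each $s$ in the domain is required to satisfy $\rk(s)=\rk(f(s))$ or $\rk(s),\rk(f(s))\ge\omega\cdot\gamma$.

By symmetry, suppose that I names $\gamma'<\gamma$ and picks a node $t$ of $T(\alpha)$ outside the domain. Let $s$ be the longest initial segment of $t$ in the domain, and let $s,t_1,\dots,t_m=t$ be the path from $s$ to $t$. We extend $f$ by choosing the ranks of $f(t_1),\dots,f(t_m)$.

If $\rk(s)<\omega\cdot\gamma$, we keep all ranks. Otherwise we keep the ranks below $\omega\cdot\gamma'$, and replace the others by a decreasing sequence from the interval $[\omega\cdot\gamma',\omega\cdot\gamma'+\omega)$. We take the first term of this sequence different from the ranks of the finitely many nodes already in the range.

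We must check that $f(t_1)$ is new. This is clear if its rank was replaced. If its rank was kept, then that rank is below $\omega\cdot\gamma$. So a child of $f(s)$ of that rank could only have been the image of $t_1$, which was not in the domain. The requirement now holds for $\gamma'$.
\end{proof}

\subsection{Stability}
A formula $\varphi(\bar x;\bar y)$ is \emph{stable in $M$} if for some $n$ there are no $\bar a_i,\bar b_i$ in $M$, for $i<n$, such that $M\models\varphi(\bar a_i;\bar b_j)$ exactly when $i\le j$. When we say that an atomic formula is stable, we mean that it is stable for every partition of its variables. Boolean combinations of stable formulas are stable.

\begin{fact}[{\cite[Chapter 1, \S2]{pillay}}]\label{deftype}
Let $B\preceq M$ and $a\in M$, and let $\varphi(x;\bar y)$ be stable in $M$. Then $\{\bar b\in B: M\models\varphi(a;\bar b)\}$ is defined in $B$ by a finite Boolean combination of formulas $\varphi(c;\bar y)$ with $c\in B$.
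\end{fact}

We write $X\ind_AY$ for forking independence. We use its symmetry, monotonicity, transitivity and finite character without comment.

\begin{fact}[{\cite[Chapter III]{shelah}, \cite[Chapter 1]{pillay}}]\label{forking}
Work in a monster model of a countable stable theory.
\begin{enumerate}
\item If $X$ is countable and $B$ is any set, then $X\ind_AB$ for some countable $A\subseteq B$.
\item A type forks over $A$ if and only if it contains a formula that divides over $A$.
\item If $\dcl(A\bar c)\cap\acl(A)=\dcl(A)$, then $\tp(\bar c/A)$ is stationary.
\end{enumerate}
\end{fact}

The last fact is used only to locate our examples.

\begin{fact}\label{locate}\
\begin{enumerate}
\item (\cite[Appendix A]{simon}) The theory of any linear order is dependent.
\item (\cite{pz}, see also \cite{adler}) The theory of any acyclic graph, expanded by unary predicates, is stable.
\item (See \cite{wagner}) The theory of the random bipartite graph is simple. Simplicity passes to disjoint unions of two structures and to interpretable structures.
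\end{enumerate}
\end{fact}

\section{Structures with exactly one undefinable element}

We solve Problem \ref{problem} twice, first with a dependent theory and then with a simple one.

\subsection{A linear order}

\begin{thm}\label{order}
For every cardinal $\mu$ with $1\le\mu\le\aleph_0$ there is a rigid linear order of cardinality $\aleph_1$ with exactly $\mu$ elements that are not definable in $\Lw$.
\end{thm}
\begin{proof}
\fbox{Construction} For $\alpha<\omega_1$, let $I_\alpha$ and $I'_\alpha$ be copies of $\mathbb Q\cap[0,1)$. Their points have \emph{level} $\alpha$. Let
\[
Q_1=\sum_{\alpha\in\omega_1}I_\alpha\;+\;\{\infty\}\;+\sum_{\alpha\in\omega_1^*}I'_\alpha,
\]
where $\omega_1^*$ is the reverse of $\omega_1$. Let $Q$ be the ordered sum of $\mu$ copies of $Q_1$. We call the copies of $\infty$ \emph{exceptional}. The copies of dyadic rationals, including $0$, are \emph{marked}. All other points, including the exceptional ones, are \emph{plain}. The order $Q$ is dense, has no greatest element, and has a least element, which is marked. The marked points and the plain points are both dense in $Q$.

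Each level is countable. So there is an injection $\nu$ from the marked points into $\omega_1$ such that $\nu(q)>\lev(q)$ for every marked $q$. Let $L$ be obtained from $Q$ by replacing each marked point $q$ by a copy of the ordinal $\omega^{\nu(q)}$, called the \emph{block} of $q$.

\fbox{Enough} We show that $U(L)$ is the set of exceptional points.

\underline{Claim 1}: Every element of a block is definable.

\underline{Proof of Claim 1}: The plain points are exactly the elements of $L$ with no immediate successor. Two non-plain elements lie in the same block if and only if there is no plain point between them. Write $x\approx y$ for this first-order relation, and $y\lhd x$ for $y\approx x\wedge y<x$. For $\alpha<\omega_1$ define recursively
\[
\pi_\alpha(x):=\ x\approx x\ \wedge\ \bigwedge_{\beta<\alpha}\exists y\,(y\lhd x\wedge\pi_\beta(y))\ \wedge\ \forall y\,\Big(y\lhd x\to\bigvee_{\beta<\alpha}\pi_\beta(y)\Big).
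\]
By induction, $\pi_\alpha(x)$ says that $x$ has position $\alpha$ in its block. The block of $x$ has order type $\gamma$ if and only if it meets $\pi_\beta$ for all $\beta<\gamma$ and does not meet $\pi_\gamma$. This is also a formula of $\Lw$. Distinct blocks have distinct order types, so the claim follows. $\dagger_{\text{Claim 1}}$

\underline{Claim 2}: Every plain point that is not exceptional is definable.

\underline{Proof of Claim 2}: Such a point $q$ lies in a copy of $\mathbb Q\cap[0,1)$ and is not its least element. It is the only plain point of $Q$ that makes the same cut as $q$ in the countably many marked points of that copy. So $q$ is definable from the first elements of their blocks. Apply Claim 1 and Remark \ref{parameters}. $\dagger_{\text{Claim 2}}$

\underline{Claim 3}: No exceptional point is definable.

\underline{Proof of Claim 3}: Fix a copy of $Q_1$, with exceptional point $\infty$, and fix $\delta<\omega_1$. In this copy, let $J$ be the open interval between the least point of $I_\delta$ and the least point of $I'_\delta$. Then $J$ is a dense order without endpoints, in which the marked points and the plain points are both dense. So the finite partial maps of $J$ into itself that preserve order and marking form a back-and-forth system. Moreover, $\nu(q)\ge\delta$ for all marked $q\in J$.

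Choose a plain point $b\in J$ other than $\infty$. We describe a strategy showing $(L,\infty)\equiv_\delta(L,b)$. Player II maintains a member $f$ of the above system that sends $\infty$ to $b$. A move that does not lie over $J$ is copied. After a move over $q\in J$ in the first structure, II extends $f$ so that $q$ is in its domain. If $q$ is plain, II answers $f(q)$. If $q$ is marked, II answers in the block of $f(q)$, following a fixed winning strategy for the $\delta$-game between the blocks of $q$ and $f(q)$. Such a strategy exists by Lemma \ref{ordinals}. Moves in the second structure are treated symmetrically.

The resulting map preserves the order, so II wins. The claim follows from Remark \ref{criterion}. $\dagger_{\text{Claim 3}}$

Finally, an automorphism of $L$ fixes all blocks pointwise. Since there is a block between any two plain points, it is the identity.
\end{proof}

The case $\mu=1$ solves Problem \ref{problem}. By Fact \ref{scott} there is no countable solution, so the cardinality is optimal.

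\subsection{A graph with a simple theory}
We now replace the dense order by a random bipartite graph, and the ordinals by trees.

\begin{thm}\label{simple}
There is a graph of cardinality $\aleph_1$, with a simple theory, in which exactly one vertex is not definable in $\Lw$.
\end{thm}
\begin{proof}
\fbox{Construction} By recursion on $\alpha<\omega_1$ we define countable sets of \emph{rows} and \emph{columns} of level $\alpha$:
\[
R_\alpha=\{\alpha\}\times[C_{<\alpha}]^{<\omega},\qquad
C_\alpha=\{\alpha\}\times[R_{\le\alpha}]^{<\omega}\times\{0,1\}.
\]
Here $C_{<\alpha}=\bigcup_{\beta<\alpha}C_\beta$, and similarly for the rows. There is one more row $\infty$, which has no level. Let $S$ be the bipartite graph between rows and columns in which a column $c=(\beta,v,i)$ has the following neighbours.
\begin{enumerate}
\item $c$ is adjacent to $\infty$ if and only if $i=1$.
\item If $r=(\alpha,u)$ and $\alpha\le\beta$, then $c$ is adjacent to $r$ if and only if $r\in v$.
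\item If $r=(\alpha,u)$ and $\alpha>\beta$, then $c$ is adjacent to $r$ if and only if exactly one of the conditions $i=1$ and $c\in u$ holds.
\end{enumerate}
So on the columns of lower level, a row differs from $\infty$ only on the finite set $u$.

Choose an injection $\nu$ from the columns into $\omega_1$ with $\nu(c)\ge\omega\cdot(\omega+\lev(c))$. Let $G$ be obtained from $S$ by attaching to each column $c$ a copy of $T(\nu(c))$, with $c$ as its root.

\fbox{Enough} For $\delta<\omega_1$, let $S_\delta$ be the set of rows and columns of level less than $\delta$. Note that $\infty\notin S_\delta$.

\underline{Claim 1}: Let $x\in S\setminus S_\delta$. Let $F\subseteq S\setminus S_\delta$ be a finite subset of the side opposite to $x$, and let $F_1\subseteq F$. There are infinitely many $x'\in S\setminus S_\delta$, on the same side as $x$, that have the same neighbours as $x$ in $S_\delta$ and whose set of neighbours in $F$ is $F_1$.

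\underline{Proof of Claim 1}: Let $\gamma>\delta$ be any countable ordinal above all levels occurring in $F$. If $x=(\beta,v,i)$ is a column, take
\[
x'=\big(\gamma,\ (v\cap S_\delta)\cup(F_1\setminus\{\infty\}),\ i'\big),
\]
where $i'=1$ if and only if $\infty\in F_1$. If $x$ is a row, let $u$ be its second coordinate, with $u=\emptyset$ when $x=\infty$. Let $u'$ be the set of those $c\in F$ for which exactly one of the conditions ``$c\in F_1$'' and ``$c$ is adjacent to $\infty$'' holds. Take $x'=(\gamma,(u\cap S_\delta)\cup u')$. $\dagger_{\text{Claim 1}}$

\underline{Claim 2}: Every vertex other than $\infty$ is definable.

\underline{Proof of Claim 2}: By Claim 1 with $\delta=0$, rows and columns have infinite degree in $S$. The vertices of degree one in $G$ are the tree nodes of rank $0$, and every other tree node has such a child. So the rows are the vertices that do not have degree one and have no neighbour of degree one. The columns are the neighbours of rows.

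The depth of a tree node is its distance from the set of columns. Hence the relation ``$y$ is a child of $x$'' is definable. The recursion that defined $\pi_\alpha$ in the proof of Theorem \ref{order}, with this relation in place of $\lhd$, defines the set of tree nodes of rank $\alpha$. Since $\nu$ is injective, a tree node is determined by the ranks along the path to it from its root. So all tree nodes, and in particular all columns, are definable.

Let $r=(\alpha,u)$ be a row. Consider the columns
\[
e=(\alpha+\omega,\{r\},0)\qquad\text{and}\qquad e_n=(\alpha+n,\emptyset,1)\quad(n<\omega).
\]
The row $r$ is adjacent to $e$ and to no $e_n$. No other row of level at most $\alpha+\omega$ is adjacent to $e$. Each row of higher level is adjacent to all but finitely many $e_n$, and $\infty$ is adjacent to all of them. So $r$ is definable by Remark \ref{parameters}. $\dagger_{\text{Claim 2}}$

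\underline{Claim 3}: The vertex $\infty$ is not definable.

\underline{Proof of Claim 3}: Fix $\delta<\omega_1$. Consider the finite partial injections $f$ of $S\setminus S_\delta$ into itself that preserve the sides and are such that $f\cup\mathrm{id}_{S_\delta}$ preserves adjacency and non-adjacency. By Claim 1 they form a back-and-forth system. It contains the map that sends $\infty$ to the row $b=(\delta,\emptyset)$.

In the $\delta$-game between $(G,\infty)$ and $(G,b)$, player II copies all moves in $S_\delta$ and in the trees attached to $S_\delta$. On the rest of $S$, II follows the back-and-forth system. After a move in the tree of a column $c\notin S_\delta$, II first matches $c$ with a column $c'\notin S_\delta$, if this has not been done yet. Then II follows a fixed winning strategy between the rooted trees of $c$ and $c'$. It exists by Lemma \ref{trees}, as $\nu(c),\nu(c')\ge\omega\cdot\delta$. So II wins, and Remark \ref{criterion} applies. $\dagger_{\text{Claim 3}}$

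It remains to see that the theory of $G$ is simple. Let $G'$ be obtained from $S$ by attaching $T(\omega^2)$ to every column. All values of $\nu$ are at least $\omega^2$. So Lemma \ref{trees}, with the identity on $S$, gives $G\equiv_nG'$ for all $n<\omega$. Thus $G$ and $G'$ are elementarily equivalent.

By Claim 1 with $\delta=0$, the graph $S$, with its sides named, satisfies the extension axioms of the random bipartite graph. The graph $G'$ is interpretable in the disjoint union of $S$ and the rooted tree $T(\omega^2)$, by coding tree nodes as pairs. Now use Fact \ref{locate}.
\end{proof}

\section{Undefinable elements in stable structures}

We show that the order property is needed for a solution of Problem \ref{problem}. We then prove a stronger statement for stable theories.

\subsection{One undefinable element}

\begin{thm}\label{atomic}
If every atomic formula is stable in $M$, then $M$ does not have exactly one undefinable element.
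\end{thm}
\begin{proof}
Suppose that $U(M)=\{a\}$, and let $B=M\setminus\{a\}$. No first-order formula with parameters from $B$ has $a$ as its only solution, by Remark \ref{parameters}. So $B\preceq M$ by the Tarski--Vaught test.

All quantifier-free formulas are stable in $M$. Applying Fact \ref{deftype} and closing off in $\omega$ steps, we find a countable $A\subseteq B$ with the following property. For every quantifier-free $\varphi(x,\bar y)$ over $A$ there is a quantifier-free $d\varphi(\bar y)$ over $A$ such that $M\models\varphi(a,\bar b)\leftrightarrow d\varphi(\bar b)$ for all $\bar b\in B$. Let
\[
\theta(x):=\ \bigwedge_{\varphi}\ \forall\bar y\,\Big(\bigwedge_iy_i\ne x\ \to\ \big(\varphi(x,\bar y)\leftrightarrow d\varphi(\bar y)\big)\Big).
\]
This is a formula of $\Lw$ over $A$, and $a$ satisfies it. Since $a$ is not definable, some $b\in B$ satisfies it too.

Let $\varphi(x,y,\bar z)$ be atomic, and let $\bar c$ be a tuple from $M\setminus\{a,b\}$. Put $\psi(y,\bar z)=d\varphi$, and put $\chi(\bar z)=d\psi$, where $y$ is now the distinguished variable. Using first $\theta(a)$ and then $\theta(b)$, we get
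\[
\varphi(a,b,\bar c)\iff\psi(b,\bar c)\iff\chi(\bar c).
\]
Using first $\theta(b)$ and then $\theta(a)$, we get
\[
\varphi(b,a,\bar c)\iff\psi(a,\bar c)\iff\chi(\bar c).
\]
So the transposition of $a$ and $b$ is an automorphism of $M$. This is impossible, because $b$ is definable.
\end{proof}

A class of graphs has the \emph{order property} if for every $n$ some member has distinct vertices $a_i,b_i$, for $i<n$, such that $a_i$ is adjacent to $b_j$ exactly when $i\le j$.

\begin{thm}\label{dichotomy}
Let $\mathcal G$ be the class of all graphs that omit a given set of finite graphs as induced subgraphs. The following are equivalent.
\begin{enumerate}
\item Some graph in $\mathcal G$ has exactly one vertex that is not definable in $\Lw$.
\item $\mathcal G$ has the order property.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$: By Theorem \ref{atomic}, the edge relation of such a graph is not stable. In a witness to this, the $a_i$ are pairwise distinct, and so are the $b_j$. So each $a_i$ equals at most one $b_j$, and $a_i\ne b_i$. Passing to subsequences of long witnesses makes all the vertices distinct.

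$(2)\Rightarrow(1)$: Let $(K,<)$ be a linear order, $P\subseteq K$ and $\varepsilon,\varepsilon'\in\{0,1\}$. Define a graph $\Gamma^{\varepsilon\varepsilon'}(K,P)$ on $K$ as follows. The set $P$ is a clique if $\varepsilon=1$ and is independent if $\varepsilon=0$. The set $K\setminus P$ is treated in the same way, according to $\varepsilon'$. Vertices $x\in P$ and $y\notin P$ are adjacent if and only if $x<y$.

By Ramsey's theorem there are $\varepsilon,\varepsilon'$ such that $\mathcal G$ has arbitrarily long witnesses to the order property in which the $a_i$ form a clique or an independent set according to $\varepsilon$, and the $b_i$ do so according to $\varepsilon'$. Every finite $\Gamma^{\varepsilon\varepsilon'}(K,P)$ embeds in such a witness: send the $i$-th point to $a_i$ if it lies in $P$, and to $b_i$ otherwise. Hence $\mathcal G$ contains $\Gamma^{\varepsilon\varepsilon'}(K,P)$ for all $K$ and $P$.

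Now $\Gamma^{10}(K,P)=\Gamma^{01}(K^*,K\setminus P)$, where $K^*$ is the reverse order. Also, the complement of $\Gamma^{00}(K,P)$ is $\Gamma^{11}(K,K\setminus P)$, and complementary graphs have the same definable vertices. So it suffices to find $(K,P)$ such that both $\Gamma^{00}(K,P)$ and $\Gamma^{10}(K,P)$ have exactly one undefinable vertex.

Take for $K$ the order $L$ constructed in Theorem \ref{order} with $\mu=1$. Let $P$ consist of the plain points and of the elements with even position in their block, where limit ordinals count as even. An element lies outside $P$ if and only if, for some odd $n$, it is the $n$-th successor of an element with no immediate predecessor. So $P$ is definable in $L$, and therefore so are both edge relations. Call $P$ and $L\setminus P$ the two \emph{colours}. The construction gives the following.
\begin{enumerate}
\item[(a)] $L$ has a least element $p$, and $p\in P$.
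\item[(b)] Both colours are cofinal in $L$, and $L$ has no greatest element.
\item[(c)] Between any two elements of one colour there is an element of the other.
\end{enumerate}

We show that $P$ is definable in each of the two graphs. In $\Gamma^{10}(L,P)$, by (b), the elements of $P$ are exactly the vertices with two distinct non-adjacent neighbours.

In $\Gamma^{00}(L,P)$, let $Z(x)$ be the set of vertices not adjacent to $x$, including $x$ itself. Then $Z(p)=P$ is independent. If $x\in P\setminus\{p\}$, then by (c) there is $y\notin P$ with $p<y<x$, and $p,y$ are adjacent members of $Z(x)$. If $x\notin P$, then by (b) there are $x<y<y'$ with $y\in P$ and $y'\notin P$, and $y,y'$ are adjacent members of $Z(x)$. So $p$ is the only vertex $x$ for which $Z(x)$ is independent. Hence $p$ and $P=Z(p)$ are definable.

Given $P$, adjacency defines the order between elements of different colours. By (c) this determines the order on each colour, by a first-order formula. So each of the two graphs has the same definable relations as $L$, and has $\infty$ as its only undefinable vertex.
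\end{proof}

\subsection{Countably many undefinable elements}

\begin{thm}\label{orbits}
Assume that $M$ has a stable theory and at most countably many undefinable elements. Then the orbit of every element of $M$ under $\Aut(M)$ is definable in $\Lw$.
\end{thm}
\begin{proof}
Let $U=U(M)$ and $B=M\setminus U$. The orbits of elements of $B$ are singletons, so only the elements of $U$ need attention.

\fbox{Construction} We build countable sets $A_0\subseteq A_1\subseteq\cdots\subseteq B$ such that:
\begin{enumerate}
\item $U\ind_{A_0}B$;
\item $\dcl(B)\cap\acl(A_n)\subseteq\dcl(A_{n+1})$ for all $n<\omega$.
\end{enumerate}
The first is possible by Fact \ref{forking}(1), and the second because $\acl(A_n)$ is countable. Let $A=\bigcup_nA_n$. Then $U\ind_AB$ and $\dcl(B)\cap\acl(A)=\dcl(A)$. By Fact \ref{forking}(3),
\begin{equation}\label{stat}
\text{every finite tuple from $B$ has a stationary type over $A$.}\tag{$*$}
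\end{equation}

From now on $\ind$ without a subscript means independence over $A$. We regard each subset of $M$ as a structure in the countable relational language that has a predicate for every first-order formula over $A$, interpreted as in $M$. Partial isomorphisms between such structures are the maps that preserve types over $A$. By Remark \ref{parameters}, using this language does not change which relations on $M$ are definable.

A pair $(X,Y)$ of finite subsets of $M$ is \emph{critical} if $X\ind Y$ fails, but $X'\ind Y'$ holds whenever $X'\subseteq X$, $Y'\subseteq Y$ and $(X',Y')\ne(X,Y)$. Let $E$ be the least equivalence relation on $M$ such that $X\cup Y$ lies in one class for every critical pair $(X,Y)$. We call the classes \emph{components}.

\fbox{Enough} We first establish two properties of the components.

\underline{Claim 1}: $E$ is definable.

\underline{Proof of Claim 1}: It suffices to show that $\bar x\ind\bar y$ is definable for each pair of lengths. Let $\varphi(\bar x,\bar y)$ be a first-order formula over $A$ and let $k<\omega$. By compactness, $\varphi(\bar x,\bar c)$ $k$-divides over $A$ if and only if the following holds for every $n$ and every finite set $\Delta$ of formulas over $A$: there are $\bar c_1,\dots,\bar c_n$ that satisfy the same formulas of $\Delta$ as $\bar c$ and make $\{\varphi(\bar x,\bar c_i):1\le i\le n\}$ $k$-inconsistent. This is a countable conjunction of first-order conditions on $\bar c$. By Fact \ref{forking}(2), the failure of $\bar x\ind\bar y$ is then expressed by a countable disjunction over $\varphi$ and $k$. $\dagger_{\text{Claim 1}}$

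\underline{Claim 2}: A set $V\subseteq M$ is a union of components if and only if $V\ind M\setminus V$.

\underline{Proof of Claim 2}: Let $W=M\setminus V$. If $V\ind W$ fails, then there is a critical pair $(X,Y)$ with $X\subseteq V$ and $Y\subseteq W$. Both sets are non-empty, so some component meets both $V$ and $W$.

Conversely, assume that $V\ind W$ and that $X\cup Y$ meets both $V$ and $W$ for some critical pair $(X,Y)$. Write $X_V=X\cap V$, and similarly for the other three intersections. Criticality gives $X_V\ind Y_V$ and $X_W\ind Y_W$. Moreover $X_VY_V\ind X_WY_W$. By transitivity,
\[
X_V\ind Y_VX_WY_W\qquad\text{and}\qquad X_W\ind Y_WY_V.
\]
The first relation gives $X_V\ind_{AX_W}Y$, and the second says that $X_W\ind Y$. Hence $X\ind Y$, which is a contradiction. $\dagger_{\text{Claim 2}}$

By Claim 2, every component lies in $U$ or in $B$. In particular, the component $V_a$ of an element $a\in U$ is countable. Take the Scott formula of $(V_a,a)$ and restrict all its quantifiers to the component of its free variable $x$. By Claim 1 this gives a formula $\sigma_a(x)$ of $\Lw$, and $a$ satisfies it in $M$.

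\underline{Claim 3}: No element of $B$ satisfies $\sigma_a$.

\underline{Proof of Claim 3}: Suppose that $b\in B$ does, and let $V_b\subseteq B$ be its component. By Fact \ref{scott} there is a back-and-forth system $\mathcal F$ from $V_a$ to $V_b$ with a member sending $a$ to $b$. Every finite tuple from $V_a$ therefore has the same type over $A$ as a tuple from $V_b$. By \eqref{stat}, all finite tuples from $V_a$, and all finite tuples from $V_b$, have stationary types over $A$.

Let $W=M\setminus(V_a\cup V_b)$. Consider the maps
\[
h=f\cup g^{-1}\cup\mathrm{id}_{W_0},\qquad f,g\in\mathcal F,\quad W_0\subseteq W\text{ finite}.
\]
We check that $h$ preserves types over $A$. Let $\bar u$, $\bar v$ and $\bar w$ enumerate the domain of $f$, the range of $g$ and $W_0$, respectively. By Claim 2, both $\bar v$ and $g^{-1}(\bar v)$ are independent from $\bar w$. They have the same stationary type over $A$, so
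\[
\tp(\bar v\,\bar w/A)=\tp(g^{-1}(\bar v)\,\bar w/A).
\]
Again by Claim 2, $\bar u\ind\bar v\,\bar w$ and $f(\bar u)\ind g^{-1}(\bar v)\,\bar w$. As $\bar u$ and $f(\bar u)$ have the same stationary type over $A$, we get
\[
\tp(\bar u\,\bar v\,\bar w/A)=\tp(f(\bar u)\,g^{-1}(\bar v)\,\bar w/A).
\]

The maps $h$ form a back-and-forth system from $M$ to itself, since $f$, $g$ and $W_0$ can be extended separately. One of them sends $a$ to $b$. By Fact \ref{karp}, $a$ satisfies the formula that defines $b$. This contradicts $a\ne b$. $\dagger_{\text{Claim 3}}$

It follows that $U$ is definable, by the countable disjunction $\bigvee_{a\in U}\sigma_a(x)$.

Every automorphism of $M$ fixes $B$ pointwise, and so restricts to an automorphism of the structure $U$. Conversely, let $f$ be an automorphism of $U$, and let $\bar u\in U$ and $\bar b\in B$. The tuples $\bar u$ and $f(\bar u)$ have the same type over $A$, and $\bar b$ is independent from each of them. By \eqref{stat}, $\tp(\bar u\,\bar b/A)=\tp(f(\bar u)\,\bar b/A)$. Hence $f\cup\mathrm{id}_B$ is an automorphism of $M$.

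So the orbit of $a\in U$ under $\Aut(M)$ is its orbit in the countable structure $U$. By Fact \ref{scott}, this orbit is defined by the Scott formula of $(U,a)$, relativized to the definable set $U$.
\end{proof}

\begin{cor}\label{rigid}
If $M$ is rigid and has a stable theory, then $U(M)$ is empty or uncountable.
\end{cor}
\begin{proof}
If $U(M)$ is countable, then every orbit is definable by Theorem \ref{orbits}, and every orbit is a singleton.
\end{proof}

\begin{remark}
Corollary \ref{rigid} is sharp. Let $M$ be the disjoint union of the trees $T(\alpha)$ for $\alpha\le\omega_1$, with a predicate for the roots. It has cardinality $\aleph_1$, and its theory is stable by Fact \ref{locate}. It is rigid, because automorphisms preserve ranks. Given $\delta<\omega_1$, player II can exchange $T(\omega_1)$ and $T(\omega\cdot\delta)$ in the $\delta$-game by Lemma \ref{trees}. So the root of $T(\omega_1)$ is not definable. By Corollary \ref{rigid}, $M$ has exactly $\aleph_1$ undefinable elements.
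\end{remark}

Theorem \ref{atomic} assumes only that the atomic formulas are stable, whereas the proof of Theorem \ref{orbits} uses forking in the whole theory. We leave the following open.

\begin{question}
Does Theorem \ref{orbits} hold, in arbitrary countable languages, if one only assumes that the atomic formulas are stable in $M$?
\end{question}

\end{document}
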